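\documentclass[runningheads]{llncs}
\usepackage{times}
\usepackage{amsmath,amssymb}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Crit}{\mathit{Crit}}
\newcommand{\mv}[1]{\mathrel{\stackrel{#1}{\rightarrow}}}
\newcommand{\wv}[1]{\mathrel{\stackrel{#1}{\Rightarrow}}}
\newcommand{\dt}[1]{\langle #1\rangle}
\newcommand{\pre}{\preccurlyeq}
\newcommand{\cov}{\trianglelefteq}
\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}

\begin{document}
\mainmatter

\title{On Finite Bases between Failures and Impossible Futures:
Bounded versus Unbounded Refusals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Finite Bases: Bounded versus Unbounded Refusals}
\institute{}
\maketitle

\begin{abstract}
We consider all semantics in which one observes a trace followed by the
refusal of a set of traces from a prescribed family. Over a finite
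alphabet, we prove that BCCS modulo such an equivalence has a finite basis
if and only if refusals look only boundedly far ahead. The same criterion
holds for the preorders that are compositional for parallel composition,
but not for all preorders. These results hold for weak and concrete
semantics alike.
\end{abstract}

\section{Introduction}

A behavioral semantics determines which laws may be used in calculating
with processes. A \emph{finite basis} is a finite set of valid laws from
which all valid laws follow, including those that contain variables. Its
existence depends delicately on the semantics and on the alphabet of
actions. For the process algebra BCCSP and the standard concrete
semantics of the linear time--branching time spectrum \cite{Gla01}, the
matter has been settled one semantics at a time \cite{Gro90,FN05,CFLN08}.

For weak semantics, which abstract from the silent action $\tau$, Chen,
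Fokkink and Van Glabbeek \cite{CFG09} found a sharp contrast. BCCS modulo
weak \emph{failures} semantics \cite{BHR84} has a finite basis. BCCS modulo
weak \emph{impossible futures} semantics \cite{Vog92,VM01} has none over a
finite alphabet. The concrete versions behave in the same way
\cite{FN05,CF08}, and \cite{CFG09} asks for a general theorem connecting
the concrete and the weak case. In \cite{CFG15} the same authors gave a
method that turns suitable concrete bases into weak ones. It yields finite
bases for weak failures, completed trace and trace semantics.

In this paper we determine where, between failures and impossible futures,
the finite basis is lost. Both semantics record a trace together with a set
of words that cannot be performed after it. We let these sets range over an
arbitrary family $\B$ that is closed under derivatives, called a
\emph{refusal system}. Failures, completed traces, singleton failures
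\cite{Gla01,BD06}, failures of bounded cardinality \cite{BL05} and
impossible futures are all of this form. So are \emph{$k$-impossible
futures}, where the refused words have length at most $k$. These form a
strict hierarchy from failures ($k=1$) to impossible futures; the concrete
versions arise in Bisping's spectrum \cite{Bis23} by bounding the depth of
negated observations. Semantics parametrized by a local observation were
studied earlier in \cite{FGPR13}.

Our main result is that over a finite alphabet \emph{every} refusal system
with a bound on the length of the refused words has a finite basis, for
the preorder and the equivalence, in the weak and the concrete setting. For
$k$-impossible futures we also give a finite basis over an infinite
alphabet. The finite basis property proved in \cite{CFG09} is thus the
first level of an infinite hierarchy. To our knowledge no finite basis was
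known for any level $k\geq2$, nor for singleton failures, even without
$\tau$. Two obstacles arise when $k\geq2$. First, a refusal may be matched
by a state inside a variable that occurs higher up in the term, which can
be ruled out for failures. We handle this by showing that the substitutions
that prevent such a match are closed under sums. Second, the semantics need
not be coarser than ready simulation, so the algorithm of
\cite{AFI07,FGP09,CFG08} for passing from a preorder to its equivalence
does not apply. We extend that algorithm.

We then show that boundedness is the right condition. No unbounded refusal
system has a finitely based equivalence. Over a finite alphabet its
preorder is not finitely based either, under a closure condition that holds
for all the examples above and for every preorder that is preserved by the
parallel composition of CSP. A counterexample shows that this condition
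cannot be dropped. For these classes we thereby obtain a link between
concrete and weak axiomatizability in both directions.

\section{Preliminaries}\label{sec:prelim}

Let $A$ be a nonempty alphabet, ranged over by $a,b,c$. Let $\alpha$ range
over $A_\tau=A\cup\{\tau\}$ and $x,y,z$ over a countably infinite set $V$
of variables. BCCS terms are given by
\[ t::=\nil\mid \alpha t\mid t+t\mid x~, \]
and BCCSP terms are the $\tau$-free ones. The axioms A1-4 state that $+$ is
commutative, associative and idempotent, with unit $\nil$. They belong to
every axiomatization, and $=$ denotes equality modulo A1-4. Every term is a
sum of variables and terms $\alpha t'$, its \emph{summands}. The
\emph{depth} $|t|$ is the maximal number of nested visible prefixes in $t$.

We write $t\mv{\alpha}t'$ if $\alpha t'$ is a summand of $t$, and extend
this to $t\mv{\pi}t'$ for $\pi\in A_\tau^*$. Then $t'$ is a
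\emph{$\pi$-derivative} of $t$, \emph{proper} if $\pi\neq\varepsilon$. For
$s\in A^*$ we write $t\wv{s}t'$ if $t\mv{\pi}t'$ for some $\pi$ that
becomes $s$ when its $\tau$'s are deleted. As in \cite{CFG09}, traces may
end in a variable, which counts as a letter. The set $\T(t)$ of
\emph{traces} consists of the words $s$ with $t\wv{s}t'$ for some $t'$, and
the words $sx$ where $x$ is a summand of such a $t'$. The set $\St(t)$ of
\emph{strong traces} is defined in the same way from $\mv{\pi}$. We put
$s^{-1}L=\{e\mid se\in L\}$, and if $w=se$ we write $s^{-1}w$ for $e$.

\begin{observation}\label{obs:subst}
We have $\sigma(t)\wv{s}v$ iff either $v=\sigma(t')$ with $t\wv{s}t'$, or
$s=s_1s_2$ with $s_1x\in\T(t)$ and $\sigma(x)\wv{s_2}v$ by at least one
transition. The traces of $\sigma(t)$ are the words in $\T(t)\cap A^*$ and
the words $se$ with $sx\in\T(t)$ and $e\in\T(\sigma(x))$.
\end{observation}
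In the second case we say that $v$ lies \emph{inside a variable}. If
$\T(t)\subseteq\T(u)$, then every such $v$ also satisfies
$\sigma(u)\wv{s}v$.

\begin{definition}[Refusal system]\rm
A \emph{refusal system} is a family $\B$ of subsets of $A^+$ that contains
$\emptyset$ and at least one other set, and that includes
\[ \B'=\{a^{-1}B\mid B\in\B,~a\in A\setminus B\}~. \]
A word is \emph{minimal} in $B$ if it is in $B$ and none of its proper
prefixes is. It is \emph{critical} if it is minimal in some $B\in\B$. The
set of critical words is $\Crit$. We call $\B$ \emph{$k$-bounded} if all
critical words have length at most $k$, and \emph{bounded} if this holds
for some $k$.
\end{definition}

\begin{definition}[$\B$-failures]\rm\label{def:pre}
A closed term $p$ \emph{refuses} $B$ if $\T(p)\cap B=\emptyset$. A pair
$(s,B)$ with $B\in\B$ is a \emph{failure} of $p$ if $p\wv{s}p'$ for some
$p'$ that refuses $B$. We write $p\sqsubseteq q$ if
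\begin{enumerate}
\item[(1)] every failure of $p$ is a failure of $q$;
\item[(2)] $p\mv{\tau}$ implies $q\mv{\tau}$; and
\item[(3)] every $B\in\B'$ that is refused by $p$ is refused by $q$.
\end{enumerate}
The equivalence $\equiv$ is ${\sqsubseteq}\cap{\sqsubseteq^{-1}}$. These
are the \emph{weak} relations. Their restrictions to BCCSP, where (2) and
(3) are redundant, are the \emph{concrete} ones.
\end{definition}

The family of all subsets of $A$ gives the weak failures preorder of
\cite{CFG09}; here $\B'=\{\emptyset\}$. The family of all subsets of $A^+$
gives its weak impossible futures preorder; here (1) and (3) force equality
of traces. Completed traces correspond to $\{\emptyset,A\}$, singleton
failures to the subsets of $A$ with at most one element, and
\emph{$k$-impossible futures} to all sets of nonempty words of length at
most $k$. The excluded family $\{\emptyset\}$ observes only traces, for
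which see \cite{CFLN08,CFG15}.

Only the minimal words of a set matter for refusing it. So in a $k$-bounded
system we may and will assume that all sets consist of words of length at
most $k$. If $sw$ is minimal in $B\in\B$ and $s,w\neq\varepsilon$, then
$s^{-1}B\in\B'$ and $w$ is minimal in $s^{-1}B$. Directly from the
definitions,
\begin{equation}\label{eq:crit}
 wc\in\Crit \quad\mbox{iff}\quad w\nil\not\sqsubseteq w\nil+wc\nil~.
\end{equation}
Hence $\Crit$ depends only on the preorder, and the hierarchy of
$k$-impossible futures is strict.

\begin{lemma}
The preorder $\sqsubseteq$ is a precongruence for BCCS.
\end{lemma}
\begin{proof}
The terms $p$ and $\tau p$ have the same traces and failures. The term $ap$
refuses $B$ iff $a\notin B$ and $p$ refuses $a^{-1}B$, which is covered by
(3). So prefixing preserves $\sqsubseteq$.

Let $p_i\sqsubseteq q_i$ for $i=1,2$. For the sums, only a failure
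$(\varepsilon,B)$ of $p_1+p_2$ needs attention. If it stems from a proper
derivative of $p_i$, then $q_i$ has this failure and $q_i\mv{\tau}$. As
$\tau$-steps preserve refusals, a proper derivative of $q_i$ provides the
failure. Otherwise $p_1$ and $p_2$ both refuse $B$. Then $q_1$ and $q_2$
both refuse $B$, or one of them reaches a term that does by at least one
$\tau$-step.\qed
\end{proof}

For open terms, $t\sqsubseteq u$ means that
$\sigma(t)\sqsubseteq\sigma(u)$ for all closed substitutions $\sigma$; then
$t\pre u$ is \emph{valid}. Likewise for $t\equiv u$ and $t\approx u$. In
the concrete setting $t$, $u$ and $\sigma$ are $\tau$-free. Derivability
$E\vdash t\pre u$ is as usual: $t$ is transformed into $u$ by steps from
$C[\theta(l)]$ to $C[\theta(r)]$, with $l\pre r$ in $E$, $\theta$ a
substitution and $C$ a context. Equations may be used in both directions.
An axiomatization is \emph{complete} if it derives all valid
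(in)equations; for a sound one this amounts to being ground-complete and
$\omega$-complete. A \emph{finite basis} is a finite, sound and complete
axiomatization. If $A$ is infinite, action names in axioms are read as
metavariables, as in \cite{CFG15}.

\begin{lemma}\label{lem:valid}
Suppose $\sigma(t)\sqsubseteq\sigma(u)$ for all $\tau$-free closed
substitutions $\sigma$. Then $\T(t)\subseteq\T(u)$ and $t\sqsubseteq u$.
\end{lemma}
\begin{proof}
Mapping all variables to $\nil$ and considering failures $(s,\emptyset)$
shows that $\T(t)\cap A^*\subseteq\T(u)$, and also that $t\mv{\tau}$
implies $u\mv{\tau}$. Let $sx\in\T(t)$ and $N>|u|$, and map all variables
other than $x$ to $\nil$. If $A$ contains distinct actions $a,b$, put
$\sigma(x)=a^Nb\nil$. Then $sa^Nb\in\T(\sigma(u))$, which forces
$sx\in\T(u)$. If $A=\{a\}$, then some $B\in\B$ contains $a$. Put
$\sigma(x)=a^N\nil$. Then $(sa^N,B)$ is a failure of $\sigma(u)$, which
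again forces $sx\in\T(u)$.

Now let $\sigma$ be any closed substitution, and obtain $\sigma^\circ$ by
erasing all $\tau$-prefixes from the terms $\sigma(x)$. For every term $v$,
the terms $\sigma(v)$ and $\sigma^\circ(v)$ have the same traces. This
gives (3). Failures of $\sigma(t)$ that arise inside a variable are
failures of $\sigma(u)$, since $\T(t)\subseteq\T(u)$. Any other failure of
$\sigma(t)$ is one of $\sigma^\circ(t)$, hence of $\sigma^\circ(u)$. It is
then a failure of $\sigma(u)$, because each derivative of
$\sigma^\circ(x)$ is the erasure of a corresponding derivative of
$\sigma(x)$. This gives (1). Finally, if $\sigma(x)\mv{\tau}$ for a summand
$x$ of $t$, then $x\in\T(u)$, so $x$ is a summand of $u$ or $u\mv{\tau}$.
This gives (2).\qed
\end{proof}
In particular, a $\tau$-free (in)equation is valid in the concrete setting
iff it is valid in the weak one.

\section{Finite Bases for Bounded Refusal Systems}\label{sec:pos}

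\subsection{Axioms for the Preorder}

Let $E_0$ consist of A1-4 and the axioms in Tab.~\ref{tab:E0}, which are
taken from \cite{CF08,CFG15}. They are valid for weak impossible futures,
and therefore for every refusal system.

\begin{table}
\centering
\begin{tabular}{l@{\qquad}rcl}
IF1  & $\alpha(x+y)$ & $\pre$ & $\alpha x+\alpha y$\\
IF2  & $\alpha(x+y)+\alpha x+\alpha(y+z)$ & $\approx$ & $\alpha x+\alpha(y+z)$\\
WIF1 & $\alpha(\tau x+\tau y)$ & $\approx$ & $\alpha x+\alpha y$\\
WIF2 & $\tau x+y$ & $\approx$ & $\tau x+\tau(x+y)$\\
W1   & $x$ & $\pre$ & $\tau x$\medskip
\end{tabular}
\caption{Axioms common to all refusal systems}\label{tab:E0}
\end{table}

\begin{theorem}\label{thm:finite}
Let $A$ be finite and let $\B$ be $k$-bounded. Put $h=|A|+\cdots+|A|^k$ and
$M=2k+(2|\B|+3)(h+1)$. Then $E_0$, together with the valid inequations that
contain at most $M$ occurrences of prefix operators and at most $2^{M+2}$
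variables, is a finite basis for BCCS modulo $\sqsubseteq$. The $\tau$-free
axioms among these form a finite basis for BCCSP.
\end{theorem}
Up to A1-4 and renaming of variables there are indeed only finitely many
such inequations. The proof will use just two special forms of them,
(\ref{eq:growth}) and (\ref{eq:cover}) below.

Over an infinite alphabet one extra axiom scheme suffices for
$k$-impossible futures:
\[
 \mathrm{G}_k\quad D[x]\pre D[x]+D[y]~,\quad\mbox{where}\quad
 D[v]=\alpha_1(z_1+\cdots+\alpha_{k-1}(z_{k-1}+\alpha_kv)\cdots)~,
\]
with $\alpha_1\in A_\tau$ and $\alpha_2,\ldots,\alpha_k\in A$. Thus
G$_1$ is $\alpha x\pre\alpha x+\alpha y$.

\begin{theorem}\label{thm:infinite}
If $A$ is infinite, then $E_0+\mathrm{G}_k$ is a finite basis for BCCS
modulo the $k$-impossible futures preorder. Its $\tau$-free part is a
finite basis for BCCSP.
\end{theorem}

We give the proofs for BCCS. When they start from $\tau$-free terms they
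use only $\tau$-free terms and axioms, so by Lem.~\ref{lem:valid} they also
prove the statements for BCCSP.

\subsection{Normal Forms}

A \emph{$\tau$-sum} is a nonempty sum $\sum_i\tau t_i$ in which all $t_i$
are $\tau$-free. We use two facts from \cite[Sect.~3]{CFG15}. From
A1-4+WIF1-2, every term is provably equal to a $\tau$-free term or to a
$\tau$-sum, and one can derive
\begin{equation}\label{eq:tautau}
 \tau(\tau x+y)\approx\tau x+y~.
\end{equation}
We call $(t,u)$ a \emph{normal pair} if $t\sqsubseteq u$ and the two terms
are both $\tau$-free or both $\tau$-sums. In that case
$\St(t)\subseteq\St(u)$, by Lem.~\ref{lem:valid}.

\begin{definition}[Covering]\rm
A $\pi$-derivative $t'$ of $t$ is \emph{covered} by $u$ if $u$ has a
$\pi$-derivative $u'$ with $\St(u')\subseteq\St(t')$. We write $t\cov u$ if
$\St(t)=\St(u)$ and all derivatives of $t$ are covered by $u$.
\end{definition}

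\begin{observation}\label{obs:check}
If $\St(t)=\St(u)$, then to prove $t\sqsubseteq u$ it suffices to consider
$\tau$-free closed substitutions $\sigma$, and failures of $\sigma(t)$ that
arise from $\sigma(t')$ for a derivative $t'$ not covered by $u$.
\end{observation}
This follows from Obs.~\ref{obs:subst} and Lem.~\ref{lem:valid}. The next
lemma is in essence the completeness of IF1-2 for impossible futures
\cite{CF08}, with $\tau$ and the variables treated as letters. We include a
proof.

\begin{lemma}\label{lem:formal}
If $t\cov u$, then $\mbox{\rm A1-4+IF1-2}\vdash t\pre u$.
\end{lemma}
\begin{proof}
We use induction on the length of the longest strong trace. The terms $t$
and $u$ have the same variables as summands. Fix $\alpha\in\St(t)$. Let
$t_i$ and $u_j$ be the $\alpha$-derivatives of $t$ and $u$, with sums $t^*$
and $u^*$. For each $i$ choose $j(i)$ with
$\St(u_{j(i)})\subseteq\St(t_i)$. Then $t^*\cov u^*$ and
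$t_i\cov t_i+u_{j(i)}$, so these two inequations are derivable by
induction. From IF2 with $z=\nil$ we get
$\sum_i\alpha t_i\approx\sum_i\alpha t_i+\alpha t^*$, and IF1 gives
$\alpha(x+y)\pre\alpha(x+y)+\alpha x$. Hence
\[
\begin{array}{rcl}
\vdash~\sum_i\alpha t_i
 &\pre& \sum_i\bigl(\alpha(u_{j(i)}+t_i)+\alpha u_{j(i)}\bigr)+\alpha t^*\\[2pt]
 &\approx& \sum_i\alpha u_{j(i)}+\alpha t^*
 ~\pre~\sum_i\alpha u_{j(i)}+\alpha u^*
 ~\pre~\sum_j\alpha u_j~,
\end{array}
\]
where the equation uses IF2 and the last step IF1. Now sum over
$\alpha$.\qed
\end{proof}

If $L$ is the set of strong traces of some term, let
\[
 \dt{L}=\sum_{x\in L\cap V}x+\sum_{\alpha\in L\cap A_\tau}\alpha\dt{\alpha^{-1}L}
\]
be the deterministic term with these strong traces, and put
$\dt{t}=\dt{\St(t)}$. The $\pi$-derivative of $\dt{t}$ has the strong
traces $\pi^{-1}\St(t)$, so it is covered by $t$.

Given a normal pair $(t,u)$, put $d_\pi=\dt{\pi^{-1}\St(u)}$. For
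$\pi=\alpha_1\cdots\alpha_n\in\St(u)$ let $\pi_i=\alpha_1\cdots\alpha_i$,
and define
\[
 W_\pi[v]=\alpha_1(d_{\pi_1}+\alpha_2(d_{\pi_2}+\cdots+\alpha_n(d_{\pi_n}+v)\cdots))~,
 \qquad W_\varepsilon[v]=v~.
\]
We use this only when $\St(v)\subseteq\pi^{-1}\St(u)$. Then $u+W_\pi[v]$
has the same strong traces as $u$. Moreover, all its derivatives, except
possibly those that are proper derivatives of $v$, are covered by $u$.
Indeed, a $\kappa$-derivative on the displayed path or within some
$d_{\pi_i}$ has all the strong traces $\kappa^{-1}\St(u)$. We use this
silently when verifying $\cov$.

\begin{lemma}\label{lem:reduce}
Let $E\supseteq E_0$. Suppose that for every normal pair $(t,u)$, $E$
derives
\[
\begin{array}{l@{\qquad}l}
 {\rm(G)} & \dt{t}\pre\dt{t}+\dt{u}~,\\[2pt]
 {\rm(C)} & u+W_\pi[\alpha\dt{t'}]\pre u+W_\pi[\alpha(\dt{t'}+d_{\pi\alpha})]
 \qquad\mbox{whenever }t\mv{\pi\alpha}t'~.
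\end{array}
\]
Then $E$ is complete for $\sqsubseteq$.
\end{lemma}
\begin{proof}
Let $t\sqsubseteq u$, where each of the two terms is $\tau$-free or a
$\tau$-sum. If $t$ is a $\tau$-sum, then so is $u$. If only $u$ is, then
$\tau t\sqsubseteq u$, and by W1 we may replace $t$ by $\tau t$. So we may
assume that $(t,u)$ is a normal pair. By (G) and Lem.~\ref{lem:formal},
\[ t~\cov~t+\dt{t}~\pre~t+\dt{t}+\dt{u}~\cov~t+u \]
yields $E\vdash t\pre t+u$. It remains to derive $t+u\pre u$.

For a proper derivative $t\mv{\pi\alpha}t'$ put
$P(\pi\alpha,t')=W_\pi[\alpha\dt{t'}]$. We show that
$E\vdash u+P(\pi\alpha,t')\pre u$, by induction on the size of $t'$. Let
$Q$ be the sum of the terms $P(\pi\alpha\kappa,t'')$ with
$t'\mv{\kappa}t''$ and $\kappa\neq\varepsilon$. Then
\[ u+W_\pi[\alpha(\dt{t'}+d_{\pi\alpha})]~\cov~u+Q~. \]
Namely, the derivatives on the left that come from proper derivatives of
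$\dt{t'}$ are covered by $Q$, and all others by $u$. By induction,
$E\vdash u+Q\pre u$. With (C) the claim follows.

Finally, $t+u\cov u+\sum P(\pi\alpha,t')$, where the sum is over all
proper derivatives of $t$. So $E\vdash t+u\pre u$.\qed
\end{proof}

\subsection{Completeness Proofs}

Over a finite alphabet, the difficulty is to derive (C) from axioms of
bounded size. The derivative of $u$ that matches $t'$ depends on the
substitution, and there need not be one at all.

\begin{example}
Take $A=\{a\}$ and $2$-impossible futures. The inequation
\[ x+a(x+a\nil)~\pre~x+a(x+ax+a\nil) \]
is valid. For $\sigma(x)=a\nil$, the failure $(a,\{aa\})$ of the left-hand
side is matched on the right only inside the first occurrence of $x$.
Without the two initial occurrences of $x$ the inequation is invalid.
\end{example}

The following key lemma shows that one derivative per refusal set suffices,
together with the variables on the last $k$ levels. The modification of the
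substitution below depth $k$ in its proof is inspired by the \emph{chop}
construction of \cite{FN05,CFG09}.

\begin{lemma}\label{lem:key}
Let $A$ be finite, $\B$ be $k$-bounded and $(t,u)$ be a normal pair. Let
$t\mv{\pi\alpha}t'$ with $\pi=\alpha_1\cdots\alpha_n$, and put
$m=\max\{0,n-k+1\}$. For every $B\in\B$ there is a $\pi\alpha$-derivative
$u_B$ of $u$ with the following property. If $\sigma$ is a $\tau$-free
closed substitution and $\sigma(t')$ refuses $B$, then
\begin{enumerate}
\item[(a)] $\sigma(u_B)$ refuses $B$; or
\item[(b)] there are $i$ and $x$ with $m\leq i\leq n$ and
$\pi_ix\in\St(u)$, such that some
$\alpha_{i+1}\cdots\alpha_n\alpha$-derivative of $\sigma(x)$ refuses $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $U$ of $\pi\alpha$-derivatives of $u$ is finite and nonempty. The
case $B=\emptyset$ is trivial, so let $B\neq\emptyset$. Call a $\tau$-free
closed substitution $\sigma$ \emph{evasive} if $\sigma(t')$ refuses $B$ and
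(b) fails. Suppose the lemma is false. Then for each $u'\in U$ there is an
evasive $\sigma_{u'}$ such that $\sigma_{u'}(u')$ does not refuse $B$.
Define
\[ \sigma(x)=\sum_{u'\in U}\sigma_{u'}(x)~. \]
For every term $v$, $\T(\sigma(v))$ is the union of the sets
$\T(\sigma_{u'}(v))$. Every proper derivative of $\sigma(x)$ is a
derivative of some $\sigma_{u'}(x)$, by the same path. Hence $\sigma$ is
evasive, and $\sigma(u')$ refuses $B$ for no $u'\in U$.

Let $\Omega$ be the deterministic closed term whose traces are all words of
length at most $n+k$. Obtain $\rho(x)$ from $\sigma(x)$ by replacing the
argument of the $k$-th prefix on each branch by $\Omega$. This does not
change the traces of length at most $k$. So $\rho(t')$ refuses $B$, and no
$\rho(u')$ with $u'\in U$ does.

Let $\pi_ix\in\St(u)$ with $0\leq i\leq n$, and let $q$ be an
$\alpha_{i+1}\cdots\alpha_n\alpha$-derivative of $\rho(x)$. It is reached
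in $j=n-i+1$ steps. If $j\geq k$, then $q$ is reached from $\Omega$ in at
most $n$ steps, so all words of length at most $k$ are traces of $q$. If
$j<k$, then $q$ has all traces of length at most $k$ of the corresponding
derivative of $\sigma(x)$, and that derivative does not refuse $B$, as
$\sigma$ is evasive. In both cases $q$ does not refuse $B$.

Let $s$ be $\pi\alpha$ with $\tau$ deleted. Then $(s,B)$ is a failure of
$\rho(t)$. By Obs.~\ref{obs:subst} it is not a failure of $\rho(u)$. (If
$\pi\alpha=\tau$, then $\rho(u)$ itself cannot refuse $B$, since its
$\tau$-derivatives do not.) This contradicts $t\sqsubseteq u$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:finite}]
First we show that every valid inequation with at most $M$ prefix
occurrences is derivable. Its \emph{sites} are its two sides and the
arguments of its prefixes. Call two variables twins if they are summands of
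the same sites. Replacing each variable by a representative of its class of
twins yields a valid inequation with at most $2^{M+2}$ variables, so an
axiom. Substituting for each representative the sum of its class restores
the original inequation, modulo A1-4.

Now let $(t,u)$ be a normal pair. We derive (G) and (C). For a term $v$,
obtain $\widehat v$ from $\dt{v}$ by replacing the argument of the $k$-th
visible prefix on each branch by a fresh variable. Then $\dt{v}$ is an
instance of $\widehat v$. For every closed $\sigma$, the terms
$\sigma(\widehat v)$ and $\sigma(v)$ have the same traces of length at most
$k$, so they refuse the same sets of $\B$. The term $\widehat v$ has at
most $h$ prefixes if $v$ is $\tau$-free, and at most $h+1$ if $v$ is a
$\tau$-sum.

\medskip\noindent
\emph{Derivation of} (G). This is an instance of
\begin{equation}\label{eq:growth}
 \widehat t~\pre~\widehat t+\widehat u~,
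\end{equation}
which has at most $M$ prefixes. We check its validity under a $\tau$-free
closed $\sigma$. Failures that arise from proper derivatives are clearly
preserved. If $t$ and $u$ are $\tau$-free and $\sigma(t)$ refuses $B\in\B$,
then so does $\sigma(u)$. Hence if the left-hand side refuses $B$, then so
does the right-hand side. If $t$ and $u$ are $\tau$-sums, then every
failure of the left-hand side arises from a proper derivative, (2) is
clear, and (3) is inherited from $t\sqsubseteq u$.

\medskip\noindent
\emph{Derivation of} (C). We use the notation of Lem.~\ref{lem:key}. Let
$X_i$ be the sum of the variables $x$ with $\pi_ix\in\St(u)$. With fresh
variables $z$ and $z_i$, put
\[
\begin{array}{rcl}
 K[v]&=&X_m+\alpha_{m+1}(z_{m+1}+X_{m+1}+\cdots+\alpha_n(z_n+X_n+v)\cdots)~,\\[2pt]
 H&=&\alpha(\widehat{t'}+z)+\sum_{B\in\B}\alpha\,\widehat{u_B}~,
\end{array}
\]
where $K[v]=X_n+v$ if $m=n$. Consider
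\begin{equation}\label{eq:cover}
 K[\alpha\,\widehat{t'}+H]~\pre~K[H]~.
\end{equation}
As $K$ has fewer than $k$ prefixes, (\ref{eq:cover}) has at most $M$. Its
sides have the same strong traces. Every derivative of the left-hand side,
except possibly the displayed $\widehat{t'}$, is covered by the right-hand
side. Suppose that $\sigma$ is $\tau$-free and closed and that
$\sigma(\widehat{t'})$ refuses $B$. Then $\sigma(t')$ refuses $B$. By
Lem.~\ref{lem:key}, an $\alpha_{m+1}\cdots\alpha_n\alpha$-derivative of
$\sigma(K[H])$ refuses $B$: it is $\sigma(\widehat{u_B})$ in case (a), and
it lies inside a variable of $X_i$ in case (b). By Obs.~\ref{obs:check},
(\ref{eq:cover}) is valid, and hence derivable.

Substitute $d_{\pi_i}$ for $z_i$ and $d_{\pi\alpha}$ for $z$, and restore
the subterms that were cut off. Then $H$ becomes
$H'=\alpha(\dt{t'}+d_{\pi\alpha})+\sum_B\alpha\dt{u_B}$. The variables in
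$X_i$ are summands of $d_{\pi_i}$, and those in $X_0$ are summands of $u$.
So this instance of (\ref{eq:cover}), applied in a context, gives the
middle step of
\[
\begin{array}{rcl}
 u+W_\pi[\alpha\dt{t'}] &\cov& u+W_\pi[\alpha\dt{t'}+H']\\[2pt]
 &\pre& u+W_\pi[H']~\cov~u+W_\pi[\alpha(\dt{t'}+d_{\pi\alpha})]~.
\end{array}
\]
The last step holds because the derivatives contributed by the terms
$\alpha\dt{u_B}$ are covered by $u$. Now Lems.~\ref{lem:formal}
and~\ref{lem:reduce} complete the proof.\qed
\end{proof}

The basis can be computed from $\B$. Indeed, $l\pre r$ is valid iff
$\T(l)\subseteq\T(r)$ and $\sigma(l)\sqsubseteq\sigma(r)$ for the finitely
many $\tau$-free closed $\sigma$ (modulo A1-4, on the variables of $l$ and
$r$) whose values have depth at most $|l|+k$. The reason is that truncating
$\sigma$ at this depth affects neither (2), nor (3), nor the failures
$(s,B)$ with $|s|\leq|l|$, and all other failures of $\sigma(l)$ arise
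inside a variable.

For Theo.~\ref{thm:infinite}, and again in Sect.~\ref{sec:example}, we use
the following consequence of Lem.~\ref{lem:reduce}.

\begin{lemma}\label{lem:single}
Let $E\supseteq E_0$, and let $R$ be a set of words such that:
\begin{enumerate}
\item[(a)] for every normal pair $(t,u)$ and every $t\mv{\pi}t'$, including
$\pi=\varepsilon$, there is a $\pi$-derivative $u'$ of $u$ with
$\St(u')\cap R\subseteq\St(t')$;
\item[(b)] $E\vdash\dt{v}\pre\dt{v}+\dt{v+v'}$ whenever
$\St(v')\cap R\subseteq\St(v)$ and the terms $v,v'$ are both $\tau$-free or
both $\tau$-sums.
\end{enumerate}
Then $E$ is complete for $\sqsubseteq$.
\end{lemma}
\begin{proof}
Taking $\pi=\varepsilon$ gives (G), since $\dt{t+u}=\dt{u}$. For (C), let
$t\mv{\pi\alpha}t'$ and choose $u'$ by (a). Then (b) gives the first step
of
\[
 u+W_\pi[\alpha\dt{t'}]~\pre~u+W_\pi[\alpha(\dt{t'}+\dt{t'+u'})]
 ~\cov~u+W_\pi[\alpha(\dt{t'}+d_{\pi\alpha})]~.
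\]
For the second step, the derivative $\dt{t'}+\dt{t'+u'}$ is covered by
means of $u'$. A proper $\kappa$-derivative of $\dt{t'+u'}$ is covered by
means of the $\kappa$-derivative of $\dt{t'}$ or a $\kappa$-derivative of
$u'$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:infinite}]
If $\alpha_1\in A$, then closed instances of the two sides of G$_k$ have
the same traces of length at most $k$. If $\alpha_1=\tau$, then they have
the same traces of length less than $k$, which suffices for (3), and every
failure of the left-hand side arises from a proper derivative. So G$_k$ is
valid. We apply Lem.~\ref{lem:single}, where $R$ consists of all words of
length at most $k$.

For (a) we encode variables by fresh actions, as in \cite{Gro90}. Let
$\sigma(x)=a_x\nil$, where the $a_x$ are distinct and do not occur in $t$
or $u$. Suppose $\pi\neq\varepsilon$ or $t$ is $\tau$-free. Let $B$ consist
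of the words of length at most $k$ that are not traces of $\sigma(t')$. The
resulting failure of $\sigma(t)$ cannot be matched inside a variable, since
$\pi$ contains no $a_x$. So $\sigma(u')$ refuses $B$ for a
$\pi$-derivative $u'$ of $u$, and this means that
$\St(u')\cap R\subseteq\St(t')$. If $\pi=\varepsilon$ and $t,u$ are
$\tau$-sums, use (3) instead, noting that $\B'$ consists of all sets of
nonempty words of length less than $k$.

For (b), the sets $L=\St(v)$ and $L'=\St(v+v')$ agree on words of length at
most $k$. Let $\kappa_1,\ldots,\kappa_r$ be the words of length $k$ in
$L\cap A_\tau^*$. Put $L_0=L$ and
$L_i=L_{i-1}\cup\kappa_i(\kappa_i^{-1}L')$, so that $L_r=L'$. The terms
$\dt{L_{i-1}}$ and $\dt{L_i}$ differ only in their $\kappa_i$-derivative.
So G$_k$ gives $\dt{L_{i-1}}\pre\dt{L_{i-1}}+\dt{L_i}$, and we derive
$\dt{L}\pre\sum_i\dt{L_i}$. The $\kappa$-derivative of $\dt{L_i}$ is covered
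by $\dt{L}$ if $\kappa\in L$, and otherwise it equals that of $\dt{L'}$.
Hence $\sum_i\dt{L_i}\cov\dt{L}+\dt{L'}$.\qed
\end{proof}

\subsection{The Equivalence}

The algorithm of \cite{AFI07,FGP09,CFG08} turns an axiom $l\pre r$ into
equations which say that $r$ absorbs $l$, at top level and below one
prefix. It deals with deeper contexts by means of the ready simulation
axiom $\alpha x\pre\alpha x+\alpha y$, which fails for $k$-impossible
futures when $k\geq2$. We use contexts with $k$ visible prefixes instead.

A \emph{generic context} has the form
$z_0+\alpha_1(z_1+\cdots+\alpha_n(z_n+[\,])\cdots)$, where $n\geq0$, the
$z_i$ are distinct fresh variables, and no two consecutive $\alpha_i$ are
$\tau$. Its \emph{rank} is the number of visible $\alpha_i$. By A1-4 and
(\ref{eq:tautau}), every context is provably equal to an instance of a
generic one. Given an inequational axiomatization $E$, let $E^\approx$
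consist of A1-4, (\ref{eq:tautau}) and
\begin{align}
 C[l]+C[r]&\approx C[r]~,\label{eq:abs}\\
 \alpha C[x]+\alpha(C[x]+C[y])&\approx\alpha(C[x]+C[y])~.\label{eq:rs}
\end{align}
In (\ref{eq:abs}), $l\pre r$ ranges over $E$ and $C$ over the generic
contexts of rank at most $k$. In (\ref{eq:rs}), $C$ is generic of rank $k$.
In the concrete setting everything that contains $\tau$ is omitted.

\begin{theorem}\label{thm:equiv}
Let $\B$ be $k$-bounded. If $E$ is a finite basis for $\sqsubseteq$, then
$E^\approx$ is a finite basis for $\equiv$, both for BCCS and for BCCSP.
\end{theorem}
\begin{proof}
A generic context of rank at most $k$ has at most $2k+1$ prefixes, so
$E^\approx$ is finite. If $p\sqsubseteq q$, then $p+q\sqsubseteq q$ by
precongruence, and $q\sqsubseteq p+q$ because $\T(p+q)=\T(q)$. Hence
(\ref{eq:abs}) is valid. If $C$ has rank $k$, then closed instances of
$C[x]$ and $C[x]+C[y]$ have the same traces of length at most $k$. So
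$C[x]\sqsubseteq C[x]+C[y]$, and (\ref{eq:rs}) is valid too.

Write $v\leq v'$ if $E^\approx\vdash v+v'\approx v'$. This relation is a
preorder. We claim that $C[\theta(l)]\leq C[\theta(r)]$ for all $l\pre r$
in $E$, all $\theta$, and all instances $C$ of generic contexts. We use
induction on the number of prefixes above the hole. For rank at most $k$,
apply (\ref{eq:abs}). Otherwise $C=v_0+\alpha C'$, where $C'$ has rank at
least $k$. Put $v=C'[\theta(l)]$ and $v'=C'[\theta(r)]$. By induction,
$v+v'\approx v'$ is derivable. The terms $v$ and $v'$ arise by filling the
hole of one instance of a generic context of rank $k$. So by (\ref{eq:rs}),
\[ E^\approx\vdash~\alpha v+\alpha v'\approx\alpha v+\alpha(v+v')
   \approx\alpha(v+v')\approx\alpha v'~, \]
which proves the claim. Thus $E\vdash t\pre u$ implies $t\leq u$. If
$t\equiv u$, then $t\leq u$ and $u\leq t$, so
$E^\approx\vdash t\approx t+u\approx u$.\qed
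\end{proof}

\begin{corollary}
For every $k\geq1$ and every alphabet, the $k$-impossible futures preorder
and equivalence have finite bases, for BCCS and for BCCSP. Over a finite
alphabet the same holds for singleton failures, and for failures with any
bound on the cardinality of the refusal sets.
\end{corollary}

\section{Unbounded Refusal Systems}\label{sec:neg}

We now turn to the converse. As in \cite{CF08,CFG09}, we exhibit valid laws
of growing depth, and a property that is preserved by all axioms of smaller
depth but not by these laws. The laws are $\tau$-free, while the axioms may
be any that are valid in the weak setting. By Lem.~\ref{lem:valid}, each
proof therefore covers both BCCS and BCCSP.

The two proofs share the analysis of a derivation step. Fix $a\in A$. Each
proof provides a term $r$ whose nonempty traces all start with $a$, a class
of \emph{admissible} terms, and a division of all terms into \emph{good}
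and \emph{bad} ones, such that:
\begin{enumerate}
\item[(P1)] $v+v'$ is bad iff $v$ or $v'$ is bad, and $\tau v$ is bad iff
$v$ is bad.
\item[(P2)] If $v$ is admissible, then $\T(v)\subseteq\T(r)$. If $C[v]$ is
admissible and the hole of $C$ is below no visible prefix, then $v$ is
admissible. If it is below exactly one, then $av$ is admissible.
\end{enumerate}
A \emph{witness} of $v$ is a good term $q$ with $v\wv{a}q$.

\begin{lemma}\label{lem:step}
Let $t\sqsubseteq u$, and let $\theta$ be a substitution such that:
\begin{enumerate}
\item[(H1)] Let $(t_1,u_1)$ be $(t,u)$ or $(at,au)$. If $\theta(u_1)$ is
admissible, $t_1\wv{a}t'$ and $\theta(t')$ is good, then $\theta(u_1)$ has
a witness.
\item[(H2)] If the hole of $C'$ is below a visible prefix,
$\T(aC'[\theta(u)])\subseteq\T(r)$ and $C'[\theta(t)]$ is good, then
$C'[\theta(u)]$ is good.
\end{enumerate}
If $C[\theta(u)]$ is admissible and $C[\theta(t)]$ has a witness, then
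$C[\theta(u)]$ has a witness.
\end{lemma}
\begin{proof}
A witness of $\theta(t_1)$ inside a variable is also a witness of
$\theta(u_1)$, since $\T(t_1)\subseteq\T(u_1)$. So the conclusion of (H1)
holds whenever $\theta(u_1)$ is admissible and $\theta(t_1)$ has a witness.

Let $q$ be a witness of $C[\theta(t)]$, viewed as a subterm occurrence. If
it is disjoint from the hole, then it is a witness of $C[\theta(u)]$.
Otherwise we count the visible prefixes above the hole.
\begin{itemize}
\item There are none. Then $q$ is a witness of $\theta(t)$, and (H1)
applies.
\item There are at least two. Then $q=C'[\theta(t)]$, and (H2) applies.
\item There is exactly one. Then either $q=C'[\theta(t)]$ with only
$\tau$-prefixes above the hole of $C'$, in which case $\theta(t)$ is good,
or $q$ is reached from $\theta(t)$ by at least one $\tau$-step. In both
cases $a\theta(t)$ has a witness. By (H1), $\theta(u)\wv{\varepsilon}q'$
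for some good $q'$. If at least one $\tau$-step is involved, then $q'$ is a
witness of $C[\theta(u)]$. Otherwise $\theta(u)$ is good. In the first
case, $C'[\theta(u)]$ is then good by (P1). In the second case,
$\theta(t)\mv{\tau}$ implies $\theta(u)\mv{\tau}$, and the
$\tau$-derivatives of $\theta(u)$ are good by (P1).\qed
\end{itemize}
\end{proof}

\subsection{Nonexistence of a Finite Basis for the Equivalence}

\begin{theorem}\label{thm:negeq}
If $\B$ is unbounded, then neither BCCS nor BCCSP modulo $\equiv$ has a
finite basis. This holds for every alphabet.
\end{theorem}
\begin{proof}
Let $E$ be a set of valid equations whose terms have depth less than $d$.
Choose a word $wc$ that is minimal in some $B\in\B$, with $|w|\geq d$. Put
\[ r=a(wx+w(x+y))~,\qquad l=aw(x+y)+r~. \]
Since $l\cov r$ and $r\cov l$, the equation $l\approx r$ is valid. We show
that $E$ does not derive it.

Call $v$ admissible if $\T(v)\subseteq\T(r)$, and $x\in\T(v')$ whenever
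$v\wv{aw}v'$. Call $q$ bad if $q\wv{w}q'$ for some $q'$ with
$y\notin\T(q')$. Then (P1) and (P2) hold, and $l$ has a witness while $r$
has none.

Every $v\equiv r$ is admissible. Namely, $\T(v)=\T(r)$ by
Lem.~\ref{lem:valid}. Suppose $v\wv{aw}v'$ with $x\notin\T(v')$. Map $x$ to
$c\nil$ and all other variables to $\nil$. Then $(aw,w^{-1}B)$ becomes a
failure of $v$ but not of $r$, which is impossible. So all terms in a
derivation of $l\approx r$ are admissible. It remains to verify (H1) and
(H2) for all $t\equiv u$ of depth less than $d$.

\medskip\noindent
(H2). Let $\sigma$ map $y$ to $c\nil$ and all other variables to $\nil$. A
term $q$ with $\T(aq)\subseteq\T(r)$ is bad iff $(w,w^{-1}B)$ is a failure
of $\sigma(q)$. Since $C'[\theta(t)]\equiv C'[\theta(u)]$, these two terms
are both good or both bad.

\medskip\noindent
(H1). Suppose that $\theta(u_1)$ has no witness, and let $u_1\wv{a}u'$.
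Then $\theta(u')$ is bad. As $|u'|<|w|$, there are a variable $z$ and a
factorization $w=w_1w_2$ with $w_2\neq\varepsilon$ such that
\[ w_1z\in\T(u')~,\qquad \theta(z)\wv{w_2}q'~,\qquad y\notin\T(q')~. \]
Call every variable $z$ that arises in this way \emph{suspect}. By
admissibility $x\in\T(q')$, so $w_2x\in\T(\theta(z))$. The only trace of
$r$ that ends in $x$ is $awx$. Hence $aw_1z$ is the only trace of $u_1$,
and the only possible trace of $t_1$, that ends in $z$. In particular $z$
determines $w_2$, and $z\notin\T(u_1)$. Moreover $z$ does not occur in
$t'$, for otherwise $\theta(t')\wv{w}q'$ and $\theta(t')$ would be bad.

Let $\rho(z)=w_2c\nil$ for suspect $z$, and let $\rho$ map all other
variables to $\nil$. The traces of $\rho(t')$ are prefixes of $w$, so
$(a,B)$ is a failure of $\rho(t_1)$. On the other hand,
$wc\in\T(\rho(u'))$ whenever $u_1\wv{a}u'$, and $\rho(z)=\nil$ whenever
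$z\in\T(u_1)$. So $(a,B)$ is not a failure of $\rho(u_1)$, a
contradiction.\qed
\end{proof}

\subsection{Nonexistence of a Finite Basis for the Preorder}

Call $\B$ \emph{prefix-closed} if every nonempty prefix of a critical word
is critical. All refusal systems named in Sect.~\ref{sec:prelim} are
prefix-closed. More generally, this property follows from compositionality.
Let $\|_S$ be the parallel composition of CSP, which synchronizes on the
actions in $S$ and interleaves the others.

\begin{lemma}\label{lem:parallel}
If the concrete preorder is preserved by $\|_\emptyset$ and $\|_A$, then
$\B$ is prefix-closed.
\end{lemma}
\begin{proof}
Let $wbc$ be minimal in $B\in\B$, and suppose that $wb$ is not critical. By
(\ref{eq:crit}), $w\nil\sqsubseteq w\nil+wb\nil$. Place both sides in the
context $([\,]\,\|_\emptyset\,c\nil)\,\|_A\,wbc\nil$. The traces of the
left-hand side are then prefixes of $wb$, so it refuses $B$. The right-hand
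side has the trace $wbc$, a contradiction.\qed
\end{proof}

The inequations in the next proof generalize the family
$\tau(a^mx)+\Phi_m\pre\Phi_m$ of \cite{CFG09}.

\begin{theorem}\label{thm:negpre}
If $A$ is finite and $\B$ is unbounded and prefix-closed, then neither BCCS
nor BCCSP modulo $\sqsubseteq$ has a finite basis.
\end{theorem}
\begin{proof}
Let $E$ be a set of valid inequations whose terms have depth less than $d$.
For a word $s$ put $\Gamma(s)=\{b\in A\mid sb\in\Crit\}$. Take a critical
word of length greater than $2^{|A|}(d+1)$, and consider its prefixes of
length $i(d+1)$ for $1\leq i\leq2^{|A|}$. On all of them $\Gamma$ is
nonempty. So there are a word $w$ and a prefix $w_0$ of $w$ with
\[ |w_0|>d~,\qquad |w|-|w_0|>d~,\qquad \Gamma(w_0)=\Gamma(w)\neq\emptyset~. \]
Write $\Gamma$ for this set, and put
\[ r=a(wx+w_0x)+\sum_{b\in\Gamma}a(wx+wb\nil)~,\qquad l=awx+r~. \]

The inequation $l\pre r$ is valid. By Obs.~\ref{obs:check} we need only
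consider the derivative $wx$, under a $\tau$-free closed $\sigma$. If some
$b\in\Gamma$ is a trace of $\sigma(x)$, then $\sigma(wx+wb\nil)$ has the
same traces as $\sigma(wx)$. Otherwise, every trace of $\sigma(w_0x)$ is a
prefix of $w_0$ or extends some $w_0b$ with $b\notin\Gamma$. The latter
traces are not critical, as $\B$ is prefix-closed. So $\sigma(wx+w_0x)$ has
the same critical traces as $\sigma(wx)$, and refuses the same sets.

Call $v$ admissible if $\T(v)\subseteq\T(r)$. By Lem.~\ref{lem:valid}, all
terms in a derivation of $l\pre r$ are admissible. Call $q$ bad if it has
the trace $w_0x$ or a trace $wb$ with $b\in\Gamma$. Then (P1) and (P2)
hold, and $l$ has a witness while $r$ has none. We will use repeatedly:
\begin{enumerate}
\item[$(*)$] if $q$ is good and $\T(aq)\subseteq\T(r)$, then every trace of
$q$ is $wx$ or a prefix of $w$.
\end{enumerate}
It remains to verify (H1) and (H2) for all $t\sqsubseteq u$ of depth less
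than $d$.

\medskip\noindent
(H2). Let $s\neq\varepsilon$ be the word of visible prefixes above the hole
of $C'$. By Lem.~\ref{lem:valid}, $(*)$ applies to $C'[\theta(t)]$. So $s$
is a prefix of $w$. Suppose that $C'[\theta(u)]$ is bad. Then for some
$e\in\T(\theta(u))$ one of the following holds.
\begin{itemize}
\item $se=wb$ with $b\in\Gamma$. Let $wb$ be minimal in $B\in\B$. When all
variables are mapped to $\nil$, the term $\theta(t)$ refuses
$s^{-1}B\in\B'$ by $(*)$, while $\theta(u)$ does not. This contradicts (3).
\item $se=w_0x$. Then $e=e_1e_2$ with $e_1z\in\T(u)$ and
$e_2\in\T(\theta(z))$, where $e_2$ ends in $x$. If $e_1'z\in\T(t)$, then
$se_1'e_2=wx$ by $(*)$, so $|e_1'|>d$, which is impossible. Hence $z$ does
not occur in $t$. Take $c\in\Gamma$, and let $wc$ be minimal in $B\in\B$.
Map $z$ to $((se_1)^{-1}w)c\nil$ and all other variables to $\nil$. Then
$t$ refuses $s^{-1}B$ by $(*)$, while $u$ does not. This again contradicts
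(3).
\end{itemize}

\noindent
(H1). Suppose that $\theta(u_1)$ has no witness. Call a triple $(s,z,e)$
\emph{suspect} if $asz\in\T(u_1)$, $e\in\T(\theta(z))$, and $se$ is $w_0x$
or $wb$ with $b\in\Gamma$. Then $|s|<d$, so $s$ is a prefix of $w_0$ and
$e$ starts with an action. Whenever $u_1\wv{a}u'$, the term $\theta(u')$ is
bad, so $sz\in\T(u')$ for some suspect triple $(s,z,e)$.

\emph{No suspect triple has $z\in\T(u_1)$.} Otherwise $e\in\T(r)$, so $e$
starts with $a$, and $\theta(z)\wv{a}q$ for some $q$. Then
$\theta(u_1)\wv{a}q$, so $q$ is bad. Hence $\theta(z)$ has a trace $aw_0x$
or $awb$, and $r$ has a trace $asaw_0x$ or $asawb$. The first is excluded
by $0<|sa|\leq d<|w|-|w_0|$, and the second is too long.

\emph{Suspect variables in $t'$ single out at most one letter.} Write
$w=c_1\cdots c_n$; note that $n>2d$. Let $(s,z,e)$ be suspect and
$s'z\in\T(t')$. By $(*)$, applied to $\theta(t')$, the word $s'e$ is $wx$
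or a prefix of $w$. As $|s'|<d$, this rules out $se=w_0x$. So $se=wb$ for
some $b\in\Gamma$, and $s'e$ is a prefix of $w$. With $j=|s|-|s'|$ we have
$0<j<d$ and
\[ c_{i-j}=c_i\quad(d\leq i\leq n)~,\qquad b=c_{n+1-j}~. \]
If $j'$ and $b'$ arise in the same way, then
$b=c_{n+1-j}=c_{n+1-j-j'}=c_{n+1-j'}=b'$. Let $c$ be this common letter,
or any letter of $\Gamma$ if no suspect variable occurs in $t'$.

Let $wc$ be minimal in $B\in\B$, and define $\rho(z)$ as the sum of the
terms $(s^{-1}w)c\nil$ over all suspect triples $(s,z,e)$. By the choice of
$c$, all traces of $\rho(t')$ are prefixes of $w$. So $(a,B)$ is a failure
of $\rho(t_1)$. But $wc\in\T(\rho(u'))$ whenever $u_1\wv{a}u'$, and
$\rho(z)=\nil$ whenever $z\in\T(u_1)$. So $(a,B)$ is not a failure of
$\rho(u_1)$, a contradiction.\qed
\end{proof}

\subsection{A Finite Basis for an Unbounded Preorder}\label{sec:example}

One might expect Theo.~\ref{thm:negpre} to hold for all unbounded refusal
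systems, as Theo.~\ref{thm:negeq} does. This is false: long words can play
the role that fresh actions play over an infinite alphabet.

\begin{theorem}\label{thm:example}
Let $A=\{a,c\}$, and let $\B$ be the unbounded refusal system of all
subsets of $a^*c$. Then $E_0$ together with
\[ \nil\pre a\nil\qquad\mbox{and}\qquad cx\pre cx+cy \]
is a finite basis for BCCS modulo $\sqsubseteq$. Its $\tau$-free part is a
finite basis for BCCSP.
\end{theorem}
\begin{proof}
The two axioms are valid, since they add no trace in $a^*c$. We apply
Lem.~\ref{lem:single} with $R=R_0\cup\tau R_0$, where $R_0=a^*c\cup a^*V$.

For (a), let $x_1,x_2,\ldots$ be the variables of $t$ and $u$. Put
$\delta=|u|\geq|t|$, $N=2\delta+2$ and $\sigma(x_i)=a^{iN}c\nil$. For a
derivative $v$ of $t$ or $u$, the traces of $\sigma(v)$ in $a^*c$ are the
words $a^jc\in\T(v)$, where $j<\delta$, and the words $a^{iN+j}c$ with
$a^jx_i\in\T(v)$, where $j\leq\delta$. So they encode $\T(v)\cap R_0$
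unambiguously. Let $B=a^*c\setminus\T(\sigma(t'))$. A term reached from
$\sigma(x_i)$ in $j$ steps, with $1\leq j\leq\delta$, has the trace
$a^{iN-j}c$, which lies in $B$. So the failure of $\sigma(t)$ given by
$\pi$ and $B$ is not matched inside a variable. Hence $\sigma(u')$ refuses
$B$ for a $\pi$-derivative $u'$ of $u$, as required. For $\tau$-sums and
$\pi=\varepsilon$, use (3) and $\B'=\B$.

For (b), first let $v,v'$ be $\tau$-free. The sets $L=\St(v)$ and
$L'=\St(v+v')$ agree on $R_0$. We derive $\dt{L}\pre\dt{L}+\dt{L'}$ by
induction on the depth of $\dt{L'}$, adding the summands of $\dt{L'}$ one
by one. Its variable summands are already summands of $\dt{L}$. If
$c\in L'$, then $c\in L$, and we use $cx\pre cx+cy$. If $a\in L$, then
induction and IF1 give
\[ a\dt{a^{-1}L}~\pre~a(\dt{a^{-1}L}+\dt{a^{-1}L'})~\pre~
   a\dt{a^{-1}L}+a\dt{a^{-1}L'}~. \]
If $a\in L'\setminus L$, then $a^{-1}L'\subseteq a^*$. So the $a$-summand
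of $\dt{L'}$ has the form $a^j\nil$, and it is obtained by iterating
$\nil\pre a\nil$. For $\tau$-sums, use the displayed derivation with $\tau$
in place of $a$.\qed
\end{proof}

We collect the results for finite alphabets.

\begin{theorem}
Let $A$ be finite and let $\B$ be a refusal system. The following are
equivalent:
\begin{enumerate}
\item $\B$ is bounded;
\item BCCS modulo the weak equivalence has a finite basis;
\item BCCSP modulo the concrete equivalence has a finite basis.
\end{enumerate}
They imply each of:
\begin{enumerate}
\item[4.] BCCS modulo the weak preorder has a finite basis;
\item[5.] BCCSP modulo the concrete preorder has a finite basis.
\end{enumerate}
If $\B$ is prefix-closed, in particular if the preorder is preserved by the
parallel composition of CSP, then all five statements are equivalent. In
general, statements 4 and 5 do not imply statement 1.
\end{theorem}
\begin{proof}
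Combine Theos.~\ref{thm:finite} and~\ref{thm:equiv}--\ref{thm:example} with
Lem.~\ref{lem:parallel}.\qed
\end{proof}

We have not characterized the finitely based preorders among the unbounded
systems that are not prefix-closed. Also, our negative results concern
complete axiomatizations; for impossible futures equivalence, \cite{CFG09}
excludes even a finite ground-complete one. As regards finite bases, the
contrast between failures and impossible futures is now located precisely:
every finite level of the hierarchy between them has one, and it is lost
only in the limit.

\end{document}
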